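\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Hs}{\dot{H}^{s}}
\newcommand{\FH}{\F\dot{H}^{s}}
\newcommand{\FHsc}{\F\dot{H}^{s_c}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\bigl\lVert #1\bigr\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Mass-subcritical NLS]{A short proof of the sharp scattering condition
for the focusing mass-subcritical nonlinear Schr\"odinger equation}
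\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki proved that the focusing mass-subcritical nonlinear Schr\"odinger
equation is locally well-posed in the scale-critical weighted $L^2$ space, and
that among the non-scattering initial data there is one of least norm.
We give a short proof of this theorem for the same dimensions and powers.
It uses neither a profile decomposition nor a perturbation theory for
approximate solutions. They are replaced by the weak continuity of the flow,
which shows that the scattering norm is asymptotically subadditive when a weak
limit is split off from a sequence of data. The local theory is derived from
finite differences and Young's inequality in logarithmic time.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the equation
\begin{equation}\tag{NLS}\label{NLS}
 i\partial_t u+\Delta u=-|u|^{p-1}u,\qquad (t,x)\in\R^{1+N},
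\end{equation}
with the initial condition
\begin{equation}\tag{IC}\label{IC}
 u(0)=u_0\in\FHsc .
\end{equation}
Here $N\ge1$,
\begin{equation}\label{cond}
 \max\Bigl(1+\frac2N,\,1+\frac4{N+2}\Bigr)<p<1+\frac4N,
 \qquad s_c:=\frac2{p-1}-\frac N2,
\end{equation}
and $\FHsc$ is the weighted space with norm
$\norm{f}_{\FHsc}=\norm{|x|^{s_c}f}_{L^2}$. The range of $p$ corresponds to
$0<s_c<\min(1,N/2)$. The norm is preserved by the scaling
$u_0\mapsto\lambda^{2/(p-1)}u_0(\lambda\,\cdot)$ and by the Galilean boost
$u_0\mapsto e^{ix\cdot\xi}u_0$, and both are symmetries of \eqref{NLS}.
Data in $\FHsc$ need not have finite mass or finite energy
\[
 E(u):=\int_{\R^N}\Bigl(\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1}\Bigr)dx .
\]

Small data in weighted spaces scatter \cite{CW,GOV,NO}, whereas standing waves
do not. For the mass-critical power, the boundary between the two behaviors is
given by the ground state \cite{Do}. Masaki showed that below that power there
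is still a smallest non-scattering datum, but that it does not generate a
standing wave. He did so first in $\F H^1$ for $p$ above the Strauss exponent
\cite{Ma0}, and then in $\FHsc$ under \eqref{cond} \cite{Ma}.

The proof in \cite{Ma} follows the scheme of Kenig and Merle \cite{KM}. It
needs short-time and long-time perturbation theorems in
Lorentz-modified-Besov spaces, a linear profile decomposition, and a proof
that a sum of nonlinear profiles and a linear remainder nearly solves the
equation. These rest in turn on fractional Leibniz and chain rules, local
smoothing, and non-admissible Strichartz estimates, with different spaces for
$p<2$ and $p\ge2$. Killip, Masaki, Murphy and Visan \cite{KMMV} later worked in
modified Sobolev spaces, and took over the stability theorem and the profile
decomposition from \cite{Ma}. For related minimization problems in other
spaces see \cite{Ma2}, and for recent scattering criteria in weighted spaces
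see \cite{BFGV}.

Our purpose is to prove the results of \cite{Ma} without this apparatus.
Suppose that a sequence of data is written as $\psi+W_n$ with $W_n\wto0$.
We compare the three \emph{exact} solutions with data $\psi+W_n$, $\psi$ and
$W_n$, and stop the first when its scattering norm reaches a given value. Apply
any sequence of symmetries. Along a subsequence, either the image of $\psi$ or
the image of $W_n$ tends weakly to zero. By weak continuity of the flow, the
first solution minus the other two then tends weakly to zero. As this holds for
every sequence of symmetries, the difference tends to zero in the scattering
norm. No error term in the equation has to be estimated, and the minimizer is
obtained after extracting a single weak limit.

Several of the ingredients are known. Removing one bubble and using an
induction on the norm goes back to Bourgain \cite{Bo}. Weak continuity of a
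critical flow appears in Bahouri and G\'erard \cite{BG}. Rusin and \v Sver\'ak
\cite{RS}, and Jia and \v Sver\'ak \cite{JS}, obtained minimal blowup data for
the Navier--Stokes equations as weak limits; their argument relies on the
stability of singular points, which we do not have here.
Lemma~\ref{lem:van} is a version of the vanishing lemma of Lions \cite{Li}, or
of cocompactness \cite{TF}, and Proposition~\ref{prop:split} is in the spirit
of the Brezis--Lieb lemma \cite{BrL}. In the local theory we use the
pseudo-conformal transform as in \cite{TY,CW} and finite differences as in
\cite{GOV,CFH}. The idea of measuring the distance between solutions in a
scale-invariant norm of lower regularity is that of Tao and Visan \cite{TV}. It
is used in \cite{Ma} and, for the final data problem, in \cite{GSWY}.
What we contribute is the comparison argument described above, and a choice of
exponents for which the local theory is elementary and uniform in $p$.

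\subsection{Main results}
Let $U(t)=e^{it\Delta}$. Solutions are defined in Definition~\ref{def:sol}, and
Proposition~\ref{prop:same} shows that they are the same as those of \cite{Ma}.
In particular $U(-t)u(t)$ is continuous in $\FHsc$. Let $S_\pm$ be the set of
$u_0\in\FHsc$ whose solution exists for all $\pm t\ge0$ and for which
$U(-t)u(t)$ converges in $\FHsc$ as $t\to\pm\infty$. Put $S=S_+\cap S_-$ and
\[
 \ell_c:=\inf\{\norm{f}_{\FHsc}\mid f\in\FHsc\setminus S\}.
\]
The following three theorems are due to Masaki \cite{Ma}. The first is the main
one.

\begin{theorem}\label{thm1}
Assume \eqref{cond}. The problem \eqref{NLS}--\eqref{IC} is locally well-posed
in $\FHsc$. Moreover $0<\ell_c<\infty$, and there is
$u_{0,c}\in\FHsc\setminus S_+$ with $\norm{u_{0,c}}_{\FHsc}=\ell_c$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{cond}. Every $u_0\in\dot H^1\cap\FHsc$ with $E(u_0)<0$ satisfies
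$u_0\notin S_+\cup S_-$ and $\norm{u_0}_{\FHsc}>\ell_c$. Consequently,
$u_{0,c}$ does not generate a standing wave.
\end{theorem}

\begin{theorem}\label{thm3}
Assume \eqref{cond} and let $\psi\in\FHsc$. Then $e^{ib|x|^2}\psi\in S$ for all
real $b$ with $|b|$ sufficiently large.
\end{theorem}

\begin{remark}
Local well-posedness means that each datum has a unique maximal solution $u$,
defined on an open interval containing $0$, with the following property. If
$u_{0,n}\to u_0$ in $\FHsc$ and $J\ni0$ is a compact subinterval, then $u_n$
exists on $J$ for large $n$ and $U(-t)u_n\to U(-t)u$ in $C(J,\FHsc)$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm1} uses the dispersive estimate, the inequalities
of H\"older and Young, and the textbook properties of Besov spaces listed in
Section~\ref{ss:spaces}. The focusing sign and the classical $H^1$ theory enter
only through the fact that $\ell_c<\infty$. A linear estimate from \cite{NO} is
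quoted in Section~\ref{ss:same}, for the sole purpose of matching the two
definitions of a solution. No result of \cite{Ma} is used.
\end{remark}

Section~\ref{s2} contains the linear and nonlinear estimates, and
Section~\ref{s3} the local theory. The compactness argument is in
Section~\ref{s4}. Theorems~\ref{thm2}, \ref{thm3} and \ref{thm1} are deduced in
Sections~\ref{s5}, \ref{s6} and \ref{s7}.

\section{Preliminaries}\label{s2}
From now on we write
\[
 s=s_c,\qquad \alpha=p-1,\qquad \beta=\alpha s=2-\frac{N\alpha}2\in(0,1),
 \qquad G(z)=|z|^{\alpha}z,
\]
and $\delta(m)=N/2-N/m$. The norms of $L^m(\R^N)$ and of the Lorentz space
$L^{m,c}(\R^N)$ are denoted by $\norm{\cdot}_m$ and $\norm{\cdot}_{m,c}$. For
$I\subset[0,\infty)$ we put $L^c_*(I)=L^c(I,dt/t)$.

If $u$ solves \eqref{NLS}, so does $\overline{u(-t)}$. We therefore consider
only $t\ge0$. Note that $f\in S_-$ if and only if $\bar f\in S_+$, so that
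\begin{equation}\label{lc+}
 \ell_c=\inf\{\norm{f}_{\FH}\mid f\in\FH\setminus S_+\}.
\end{equation}

\subsection{Pseudo-conformal variables}
Let $\F$ be the unitary Fourier transform, which maps $\FH$ isometrically onto
$\Hs$. For $t>0$ set
\[
 v(t,y)=(2it)^{N/2}e^{-it|y|^2}u(t,2ty),\qquad V(t)=U\bigl(-\tfrac1{4t}\bigr).
\]
The formula for the kernel of $U(t)$ gives
\begin{equation}\label{pc}
 f(t):=V(t)^{-1}v(t)=\F U(-t)u(t),\qquad
 \norm{v(t)}_m=(2t)^{\delta(m)}\norm{u(t)}_m .
\end{equation}
Duhamel's formula for \eqref{NLS} becomes
\begin{equation}\label{duh}
 f(t_2)=f(t_1)+i\int_{t_1}^{t_2}V(\tau)^{-1}\NN(v)(\tau)\frac{d\tau}\tau,
 \qquad \NN(v):=2^{\beta-2}t^{\beta-1}G(v).
\end{equation}
The initial condition is $f(0)=\F u_0\in\Hs$, and scattering means that $f(t)$
converges in $\Hs$ as $t\to\infty$.

\subsection{Function spaces}\label{ss:spaces}
Let $D_h\phi=\phi(\cdot+h)-\phi$. For $1<m<N/s$, let $B_m$ be the homogeneous
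Besov space $\dot B^s_{m,2}$, that is, the completion of $C_0^\infty$ in the
norm
\[
 \norm{\phi}_{B_m}=\Bigl(\int_{\R^N}\norm{D_h\phi}_m^2\,
 \frac{dh}{|h|^{N+2s}}\Bigr)^{1/2}.
\]
We use the following standard facts \cite{BCD,BL,Pe}. The space $B_m$ is
reflexive, and it contains every function in $L^c$, $1\le c<\infty$, for which
the integral above is finite. With $N/m^*=N/m-s$,
\begin{equation}\label{besov}
 \norm{\phi}_{m^*,2}\le C\norm{\phi}_{B_m},\qquad
 \norm{D_h\phi}_m\le C|h|^s\norm{\phi}_{B_m},
\end{equation}
and $L^{m^*,2}\subset L^{m^*}$ if $m\ge2$. Finally, $B_2=\Hs$ with proportional
norms. This space embeds in $L^{q_0}$, $q_0=2N/(N-2s)$, and compactly in
$L^2_{\mathrm{loc}}$.

We now fix the exponents. Put
\[
 \rho=2+\alpha(1-s),\quad \gamma=\frac{2(1-\beta)}\rho,\quad
 \rho_0=\frac\rho{1-s},\quad \gamma_0=(1-s)\gamma,\quad \theta=1-\gamma .
\]
Then $2<\rho<2/\gamma$, $\rho_0>p+1$, and
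\begin{equation}\label{time}
 \frac2\rho+\frac\alpha{\rho_0}=1,\qquad
 \gamma+\frac{\alpha\gamma_0}2=1-\beta .
\end{equation}
The second identity says that $\theta=\alpha(s+\gamma_0/2)$. Hence
\begin{equation}\label{theta}
 0<\theta<\min(1,\alpha).
\end{equation}
Since $\rho>\alpha$, we have $\gamma<2(1-\beta)/\alpha=N/2-s$. We can thus
define $2<r_0<r<q<\infty$ by
\[
 \delta(r_0)=\gamma_0,\qquad \delta(r)=\gamma,\qquad
 \delta(q)=s+\gamma_0=\gamma+\theta s ,
\]
and $r<N/s$. These exponents satisfy $q=r_0^*>q_0$ and
\begin{equation}\label{space}
 \frac1{r'}=\frac1r+\frac\alpha q,\qquad
 \frac1r=\frac\theta{r_0}+\frac{1-\theta}q .
\end{equation}
Indeed, $N\alpha/q=2(1-\beta)-\alpha\gamma_0=2\gamma$ by \eqref{time}, and
$\theta\delta(r_0)+(1-\theta)\delta(q)=\gamma_0+\gamma s=\gamma$. In particular
$q>p$.

For an interval $I\subset[0,\infty)$ define
\begin{align*}
 \norm{v}_{X(I)}&=\bnorm{t^{-\gamma_0/2}\norm{v(t)}_q}_{L_*^{\rho_0}(I)},&
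 \norm{v}_{Y(I)}&=\bnorm{t^{-\gamma_0/2}\norm{v(t)}_{B_{r_0}}}_{L_*^{\rho_0}(I)},\\
 \norm{v}_{Z_c(I)}&=\bnorm{t^{-\gamma/2}\norm{v(t)}_{B_r}}_{L_*^{c}(I)},&
 \norm{g}_{F(I)}&=\bnorm{t^{\gamma/2}\norm{g(t)}_{B_{r'}}}_{L_*^{\rho'}(I)},
\end{align*}
and $Z=Z_\rho$. The norm $X$ will be our scattering norm. By \eqref{besov} and
H\"older's inequality,
\begin{equation}\label{emb0}
 \norm{\phi}_q\le C\norm{\phi}_{B_{r_0}}
 \le C\norm{\phi}_{\Hs}^s\norm{\phi}_{B_r}^{1-s},
\end{equation}
and therefore
\begin{equation}\label{emb}
 \norm{v}_{X}\le C\norm{v}_{Y}\le C\norm{v}_{L^\infty\Hs}^s\norm{v}_Z^{1-s}.
\end{equation}
Differences of solutions will be measured in a weaker norm:
\[
 [\phi]=\sup_{h\ne0}|h|^{-\theta s}\norm{D_h\phi}_{r,\infty},\qquad
 \norm{w}_{\wY(I)}=\bnorm{t^{-\gamma_0/2}[w(t)]}_{L_*^{\rho_0}(I)} .
\]
We fix an even $\chi\in C_0^\infty$ with $\chi\ge0$ and $\int\chi=1$, and put
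$\chi_\eps=\eps^{-N}\chi(\cdot/\eps)$.

\begin{lemma}\label{lem:weak}
If $\phi\in B_{r_0}$, then
$\norm{\phi}_{q,\infty}\le C[\phi]\le C\norm{\phi}_{B_{r_0}}$.
\end{lemma}
\begin{proof}
By \eqref{space},
$\norm{D_h\phi}_r\le\norm{D_h\phi}_{r_0}^\theta(2\norm{\phi}_q)^{1-\theta}$, so
the second inequality follows from \eqref{besov}. For the first, let
$A=\norm{\phi}_{q,\infty}\in(0,\infty)$. We have
\[
 \norm{\chi_\eps*\phi}_\infty\le C_1\eps^{-N/q}A,\qquad
 \norm{\phi-\chi_\eps*\phi}_{r,\infty}\le C\eps^{\theta s}[\phi].
\]
Given $\mu>0$, choose $\eps$ with $C_1\eps^{-N/q}A=\mu/2$. Since
$\theta s=N/r-N/q$,
\[
 \mu^q\,|\{|\phi|>\mu\}|\le C\mu^{q-r}\eps^{\theta sr}[\phi]^r
 =CA^{q-r}[\phi]^r .
\]
Taking the supremum over $\mu$ gives $A\le C[\phi]$.
\end{proof}

\subsection{Strichartz' estimates}
Let $k(x)=|x^{1/2}-x^{-1/2}|^{-\gamma}$. Since
$V(t)V(\tau)^{-1}=U(\frac1{4\tau}-\frac1{4t})$, the dispersive estimate reads
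\begin{equation}\label{disp}
 t^{-\gamma/2}\norm{V(t)V(\tau)^{-1}\phi}_r
 \le Ck(t/\tau)\,\tau^{\gamma/2}\norm{\phi}_{r'} .
\end{equation}
By real interpolation between $L^2\to L^2$ and $L^1\to L^\infty$, it also holds
with the norms of $L^{r,\infty}$ and $L^{r',\infty}$. Observe that
$k\in L^m_*(0,\infty)$ for $1\le m<1/\gamma$.

\begin{lemma}\label{lem:str}
Let $2\le c<2/\gamma$ and $I=(t_0,t_1)\subset(0,\infty)$. For $\phi\in\Hs$ and
$g\in F(I)$, the function
\[
 f(t)=\phi+i\int_{t_0}^tV(\tau)^{-1}g(\tau)\frac{d\tau}\tau
\]
is continuous in $\Hs$ and has limits at both ends of $I$. Moreover,
$v(t)=V(t)f(t)$ satisfies
\[
 \norm{v}_{L^\infty(I,\Hs)}+\norm{v}_{Z_c(I)}
 \le C_c\bigl(\norm{\phi}_{\Hs}+\norm{g}_{F(I)}\bigr).
\]
The same is true if $\Hs$, $B_r$, $B_{r'}$ are replaced throughout by $L^2$,
$L^r$, $L^{r'}$.
\end{lemma}
\begin{proof}
By density we may assume that $\phi$ and $g$ are test functions. We start with
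the last assertion. By Young's inequality on the multiplicative group
$(0,\infty)$, convolution with $k$ maps $L_*^{c_1'}$ to $L_*^{c_2}$ for all
$c_1,c_2\in[2,2/\gamma)$, because $\gamma<1/c_1+1/c_2\le1$. Together with
\eqref{disp}, this bounds the weighted $L^c_*L^r$ norm of the integral term.
Expanding the square and using \eqref{disp} again, we get, for any interval
$J$,
\[
 \Bigl\|\int_JV(\tau)^{-1}g(\tau)\frac{d\tau}\tau\Bigr\|_2^2
 \le C\bnorm{t^{\gamma/2}\norm{g(t)}_{r'}}_{L^{c'}_*(J)}^2 .
\]
For $c=\rho$ this gives the $L^2$ bound, the continuity and the limits. The
dual inequality is
$\norm{t^{-\gamma/2}\norm{V(t)\phi}_r}_{L^c_*}\le C\norm{\phi}_2$.

Now apply these estimates to $D_h\phi$ and $D_hg$, and take the norm in
$L^2(|h|^{-N-2s}dh)$. As $\rho'\le2\le c$, Minkowski's inequality exchanges the
norms in $h$ and $t$ in the required direction on both sides.
\end{proof}

\subsection{Estimates on the nonlinearity}
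Write $G(z_1)-G(z_2)=\int_0^1G'(z_2+\lambda(z_1-z_2))\,d\lambda\,(z_1-z_2)$,
where $G'$ is the real derivative. By \eqref{theta} we have
$|G'(z)-G'(\zeta)|\le C(|z|+|\zeta|)^{\alpha-\theta}|z-\zeta|^\theta$. Hence,
with $M=\max_j|z_j|$,
\begin{multline}\label{four}
 |G(z_1)-G(z_2)-G(z_3)+G(z_4)|\le CM^\alpha|z_1-z_2-z_3+z_4|\\
 +CM^{\alpha-\theta}\bigl(|z_1-z_3|+|z_2-z_4|\bigr)^\theta|z_3-z_4| .
\end{multline}
Let $w=v_1-v_2$. Take for $(z_1,z_2,z_3,z_4)$ the values
$(v_1(y+h),v_1(y),v_2(y+h),v_2(y))$, and then the same values with $z_2$ and
$z_3$ exchanged. We obtain
\begin{align}
 |D_h(G(v_1)-G(v_2))|&\le CM^\alpha|D_hw|
  +CM^{\alpha-\theta}\bigl(|w|+|w(\cdot+h)|\bigr)^\theta|D_hv_2|,\label{pw1}\\
 |D_h(G(v_1)-G(v_2))|&\le CM^\alpha|D_hw|
  +CM^{\alpha-\theta}\bigl(|D_hv_1|+|D_hv_2|\bigr)^\theta|w|,\label{pw2}
\end{align}
where $\norm{M}_q\le2\norm{v_1}_q+2\norm{v_2}_q$. The powers of $t$ will be
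matched by the following form of \eqref{time}:
\begin{equation}\label{weights}
 t^{\gamma/2}\,t^{\beta-1}=(t^{-\gamma_0/2})^\alpha\,t^{-\gamma/2}.
\end{equation}

\begin{lemma}\label{lem:nl}
Let $v,v_1,v_2\in X(I)\cap Z(I)$, $w=v_1-v_2$ and
$R=\norm{v_1}_X+\norm{v_2}_X$. Then
\begin{align}
 \norm{\NN(v)}_F&\le C\norm{v}_X^\alpha\norm{v}_Z,\label{nl1}\\
 \norm{\NN(v_1)-\NN(v_2)}_F&\le CR^\alpha\norm{w}_Z
 +CR^{\alpha-\theta}\norm{w}_X^\theta\norm{v_2}_Z .\label{nl2}
\end{align}
\end{lemma}
\begin{proof}
From \eqref{pw1} with $v_2=0$, \eqref{space} and \eqref{weights},
\begin{equation}\label{nl0}
 t^{\gamma/2}\norm{D_h\NN(v)}_{r'}
 \le C\bigl(t^{-\gamma_0/2}\norm{v}_q\bigr)^\alpha\,t^{-\gamma/2}\norm{D_hv}_r .
\end{equation}
Integrate in $h$, and then use H\"older's inequality in $t$ with
$1/\rho'=\alpha/\rho_0+1/\rho$. Since $G(v(t))\in L^{q/p}$, this proves
\eqref{nl1}. The same computation for general $v_2$ gives \eqref{nl2}.
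\end{proof}

The bound \eqref{nl2} is not a Lipschitz bound. The next lemma provides one in
the norm $\wY$.

\begin{lemma}\label{lem:lip}
Let $I=(t_0,t_1)\subset(0,\infty)$ and $v_1,v_2\in Y(I)$. Suppose that
\[
 z(t)=\int_{t_0}^tV(t)V(\tau)^{-1}\bigl(\NN(v_1)-\NN(v_2)\bigr)(\tau)
 \frac{d\tau}\tau
\]
converges in $\Hs$ at the lower limit. Then
\[
 \norm{z}_{\wY(I)}\le C\bigl(\norm{v_1}_{Y(I)}+\norm{v_2}_{Y(I)}\bigr)^\alpha
 \norm{v_1-v_2}_{\wY(I)} .
\]
\end{lemma}
\begin{proof}
Put $w=v_1-v_2$ and $a=\norm{v_1}_{B_{r_0}}+\norm{v_2}_{B_{r_0}}$. By
\eqref{space},
\[
 \frac1{r'}=\frac\alpha q+\frac1r
 =\frac{\alpha-\theta}q+\frac\theta{r_0}+\frac1q .
\]
So \eqref{pw2}, H\"older's inequality in weak Lebesgue spaces, \eqref{besov}
and Lemma~\ref{lem:weak} give
\begin{align*}
 \norm{D_h(G(v_1)-G(v_2))}_{r',\infty}
 &\le Ca^\alpha\norm{D_hw}_{r,\infty}
  +Ca^{\alpha-\theta}(|h|^sa)^\theta\norm{w}_{q,\infty}\\
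 &\le C|h|^{\theta s}a^\alpha[w].
\end{align*}
Insert this in the weak form of \eqref{disp}, take the supremum over $h$, and
use \eqref{weights}. The result is
\[
 t^{-\gamma_0/2}[z(t)]\le C\int_{t_0}^t\widetilde k(t/\tau)\,
 \bigl(\tau^{-\gamma_0/2}a(\tau)\bigr)^\alpha\,\tau^{-\gamma_0/2}[w(\tau)]
 \,\frac{d\tau}\tau,
\]
where $\widetilde k(x)=x^{(\gamma-\gamma_0)/2}k(x)\mathbf 1_{\{x>1\}}$. This
kernel is $O((x-1)^{-\gamma})$ near $1$ and $O(x^{-\gamma_0/2})$ at infinity.
Hence $\widetilde k\in L_*^{\rho/2}$. The conclusion follows from the
inequalities of Young and H\"older, since $1+1/\rho_0=2/\rho+p/\rho_0$.
\end{proof}

\section{Local well-posedness}\label{s3}
\begin{definition}\label{def:sol}
Let $I\subset[0,\infty)$ be an interval. We call $v$ a \emph{solution} on $I$
if $f(t)=V(t)^{-1}v(t)$ extends to a continuous map $I\to\Hs$, if $v\in Y(J)$
for every compact interval $J\subset I$, and if \eqref{duh} holds in
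$\mathcal S'$ for all positive $t_1,t_2\in I$. Its \emph{datum} at $t_0\in I$
is $f(t_0)$. A function $u$ on an interval containing $0$ solves
\eqref{NLS}--\eqref{IC} if the transforms of $u(t)$ and $\overline{u(-t)}$,
$t\ge0$, are solutions with data $\F u_0$ and $\F\overline{u_0}$ at $0$.
\end{definition}

The integral in \eqref{duh} is defined because
$G(v)\in L^1([t_1,t_2],L^{q/p})$.

\subsection{Local existence and uniqueness}
\begin{lemma}\label{lem:uniq}
Two solutions on $[t_0,t_1]$ with the same datum at $t_0$ coincide.
\end{lemma}
\begin{proof}
Divide the interval into finitely many pieces on which both solutions have
small $Y$ norm. On the first piece, Lemmas~\ref{lem:lip} and \ref{lem:weak}
give $\norm{v_1-v_2}_{\wY}\le\frac12\norm{v_1-v_2}_{\wY}<\infty$, so $v_1=v_2$
there. Repeat on the following pieces.
\end{proof}

\begin{proposition}\label{prop:loc}
For each $A>0$ there is $\eta=\eta(A)>0$ with the following property. Let
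$I=[t_0,t_1)\subset[0,\infty)$, $\norm{\phi}_{\Hs}\le A$ and
$\norm{V(\cdot)\phi}_{Z(I)}\le\eta$. Then there is a solution
$v\in L^\infty(I,\Hs)\cap Z(I)$ with datum $\phi$ at $t_0$. For two such data,
\[
 \norm{v_1-v_2}_{L^\infty(I,\Hs)}
 \le C_A\norm{\phi_1-\phi_2}_{\Hs}^{\theta(1-2/q)} .
\]
\end{proposition}
\begin{proof}
Equip the set
$\mathcal B=\{v\mid\norm{v}_{L^\infty(I,\Hs)}\le2A,\ \norm{v}_{Z(I)}\le2\eta\}$
with the metric of $\wY(I)$. By Lemma~\ref{lem:weak}, a Cauchy sequence has an
almost everywhere convergent subsequence. Fatou's lemma then shows that
$\mathcal B$ is complete. By \eqref{emb}, the $X$ and $Y$ norms are at most
$CA^s\eta^{1-s}$ on $\mathcal B$. If $\eta$ is small, Lemma~\ref{lem:str} and
\eqref{nl1} show that
\[
 v\mapsto V(t)\Bigl(\phi+i\int_{t_0}^tV(\tau)^{-1}\NN(v)(\tau)\frac{d\tau}\tau\Bigr)
\]
maps $\mathcal B$ into itself. By Lemma~\ref{lem:lip} its Lipschitz constant is
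at most $1/2$. The fixed point is the required solution.

Let $w=v_1-v_2$ and $d=\norm{\phi_1-\phi_2}_{\Hs}\le2A$. The contraction
estimate gives $\norm{w}_{\wY}\le2\norm{V(\cdot)(\phi_1-\phi_2)}_{\wY}\le Cd$.
Since $\norm{w}_q\le C\norm{w}_{q,\infty}^{1-2/q}\norm{w}_{q,2}^{2/q}$, we get
from \eqref{besov} and Lemma~\ref{lem:weak}
\[
 \norm{w}_X\le C\norm{w}_{\wY}^{1-2/q}\norm{w}_Y^{2/q}\le C_Ad^{1-2/q}.
\]
For small $\eta$, Lemma~\ref{lem:str} and \eqref{nl2} now yield
\[
 \norm{w}_{L^\infty\Hs}+\norm{w}_Z
 \le Cd+\tfrac12\norm{w}_Z+C_Ad^{\theta(1-2/q)} .\qedhere
\]
\end{proof}

For $\phi\in\Hs$, let $T_+(\phi)$ be the supremum of those $T$ for which there
is a solution on $[0,T]$ that has datum $\phi$ at $0$ and lies in $Z(0,T)$. As
$V(\cdot)\phi\in Z(0,\infty)$ and $\rho<\infty$, Proposition~\ref{prop:loc}
gives $T_+(\phi)>0$. By Lemma~\ref{lem:uniq}, these solutions are restrictions
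of one solution $v[\phi]$ on $[0,T_+(\phi))$. Define
\[
 \Theta(\phi):=\norm{v[\phi]}_{X(0,T_+(\phi))}\in[0,\infty].
\]

\subsection{Blowup and scattering criterion}
\begin{lemma}\label{lem:apriori}
Let $v=v[\phi]$, $T\le T_+(\phi)$ and $\norm{v}_{X(0,T)}\le K$. Then, for
$2\le c<2/\gamma$,
\[
 \norm{v}_{L^\infty((0,T),\Hs)}+\norm{v}_{Z_c(0,T)}+\norm{\NN(v)}_{F(0,T)}
 \le C(K,c)\norm{\phi}_{\Hs}.
\]
\end{lemma}
\begin{proof}
By monotone convergence we may assume $T<T_+(\phi)$. Divide $(0,T)$ into at
most $1+CK^{\rho_0}$ intervals $I_j=(t_j,t_{j+1})$ on which the $X$ norm is
small. Lemma~\ref{lem:str} and \eqref{nl1} give
\[
 \norm{v}_{L^\infty(I_j,\Hs)}+\norm{v}_{Z(I_j)}
 \le C\norm{f(t_j)}_{\Hs}+\tfrac12\norm{v}_{Z(I_j)} .
\]
Iterating in $j$, we bound $v$ in $Z(0,T)$. Then \eqref{nl1} bounds $\NN(v)$,
and Lemma~\ref{lem:str} bounds the remaining norms.
\end{proof}

\begin{proposition}\label{prop:lwp}
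The problem \eqref{NLS}--\eqref{IC} is locally well-posed in $\FH$, and
$v[\F u_0]$ is the transform of the maximal solution for $t\ge0$. Moreover,
$u_0\in S_+$ if and only if $\Theta(\F u_0)<\infty$.
\end{proposition}
\begin{proof}
Let $\phi=\F u_0$ and $T_+=T_+(\phi)$. If $\Theta(\phi)<\infty$, then
$\NN(v[\phi])\in F(0,T_+)$ by Lemma~\ref{lem:apriori}, so $f(t)$ converges in
$\Hs$ as $t\uparrow T_+$. If $T_+$ were finite, Proposition~\ref{prop:loc} with
$t_0=T_+$ would extend $v[\phi]$. Hence $T_+=\infty$ and $u_0\in S_+$.

Next, any solution on $[0,T]$ with datum $\phi$ has finite $X$ norm and agrees
with $v[\phi]$ wherever both are defined. If $T_+\le T$, then
$\Theta(\phi)<\infty$, and so $T_+=\infty$, which is absurd. Thus $v[\phi]$ is
the unique maximal solution.

Suppose that $T_+=\infty$ and $f(t)\to f_+$ in $\Hs$. Then
\[
 \norm{V(\cdot)f(T)}_{Z(T,\infty)}
 \le\norm{V(\cdot)f_+}_{Z(T,\infty)}+C\norm{f(T)-f_+}_{\Hs}\to0
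 \qquad(T\to\infty).
\]
Proposition~\ref{prop:loc} on $[T,\infty)$ and uniqueness give
$\Theta(\phi)<\infty$.

Finally, let $T<T_+$ and $A>\sup_{[0,T]}\norm{f}_{\Hs}$. The set $f([0,T])$ is
compact. By Lemma~\ref{lem:str} we can therefore divide $[0,T]$ into finitely
many intervals $[t_j,t_{j+1}]$ with
$\norm{V(\cdot)f(t_j)}_{Z(t_j,t_{j+1})}<\eta(A)$. These strict inequalities
persist for nearby data. Continuous dependence on $[0,T]$ follows by applying
Proposition~\ref{prop:loc} on each interval in turn.
\end{proof}

\subsection{Comparison of the classes of solutions}\label{ss:same}
Nothing in the later sections depends on this subsection. Let $\{\varphi_j\}$
be a dyadic partition of unity on $\R^N\setminus\{0\}$. The modified Besov norm
of \cite{NO,Ma} is
\[
 \norm{u(t)}_{\dot M^s_{m,2}}
 :=\bnorm{2^{js}\norm{U(t)\varphi_jU(-t)u(t)}_m}_{\ell^2_j}
 \sim t^{-\delta(m)}\norm{v(t)}_{B_m},
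\]
where the equivalence follows from \eqref{pc}. A pair $(a,m)$ is called
admissible if $2/a=\delta(m)\in(0,\min(1,N/2))$. In \cite[Definition~3.1]{Ma},
a solution is a function $u$ such that $U(-t)u(t)$ is continuous in $\FH$,
Duhamel's formula holds, and $u\in L^{a,2}(J,\dot M^s_{m,2})$ on compact
intervals $J$ for two specified admissible pairs. One of them has
$\delta(m)=\gamma_1$, where
\[
 \gamma_1=1-s\quad(p<2),\qquad \gamma_1=\frac{2(1-\beta)}{p+1}\quad(p\ge2).
\]

\begin{proposition}\label{prop:same}
The solutions of \eqref{NLS}--\eqref{IC} in this sense are exactly those of
Definition~\ref{def:sol}.
\end{proposition}
\begin{proof}
Let $2\le c\le a<\infty$. Since $t^{c/a-1}$ is nonincreasing, rearrangement
gives the first of the following inequalities, and the second is its dual:
\begin{equation}\label{rearr}
 \norm{t^{1/a}g}_{L^c_*}\le C\norm{g}_{L^{a,2}(dt)},\qquad
 \norm{g}_{L^{a',2}(dt)}\le C\norm{t^{1/a'}g}_{L^{c'}_*}.
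\end{equation}

Let $u$ be a solution in the sense of \cite{Ma}, and let $\delta(m)=\gamma_1$.
We have $\gamma_0\le\gamma_1\le1-\beta$; for $p\ge2$, note that
$\gamma_0=2(1-\beta)/\rho_0$. Hence $c=2(1-\beta)/\gamma_1$ lies in
$[2,2/\gamma_1]$, and \eqref{rearr} gives
$t^{-\gamma_1/2}\norm{v}_{B_m}\in L^c_*(J)$. With $\nu=\gamma_0/\gamma_1$ we
have $c/\nu=\rho_0$ and
$\norm{v}_{B_{r_0}}\le\norm{v}_{B_2}^{1-\nu}\norm{v}_{B_m}^\nu$. So
$v\in Y(J)$.

Conversely, a solution in our sense has $\NN(v)\in F(J)$. By \eqref{rearr} with
$a=2/\gamma$ and $c=\rho$, this implies
$G(u)\in L^{a',2}(J,\dot M^s_{r',2})$. The Strichartz estimate of Nakanishi and
Ozawa \cite{NO} states that, for admissible $(a_1,m_1)$ and $(a_2,m_2)$,
\[
 \Bigl\|U(t)u_0+i\int_0^tU(t-\tau)g(\tau)\,d\tau\Bigr\|_{L^{a_1,2}\dot M^s_{m_1,2}}
 \le C\bigl(\norm{u_0}_{\FH}+\norm{g}_{L^{a_2',2}\dot M^s_{m_2',2}}\bigr).
\]
Hence $u\in L^{a_1,2}(J,\dot M^s_{m_1,2})$ for every admissible pair.
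\end{proof}

\section{Concentration compactness}\label{s4}
For $\sigma=(\lambda,\xi)\in(0,\infty)\times\R^N$ put
\[
 (\sigma\phi)(y)=\lambda^{s-N/2}\phi(\xi+y/\lambda),\qquad
 (\sigma v)(t)=\sigma\bigl(v(\lambda^2t)\bigr).
\]
These are the scaling and the Galilean boost in the new variables, and we call
them \emph{symmetries}. They are unitary on $\Hs$ and isometric on $L^{q_0}$.
A change of variables gives
\begin{equation}\label{inv}
 \norm{\sigma\phi}_q=\lambda^{-\gamma_0}\norm{\phi}_q,\qquad
 \norm{\sigma\phi}_{B_m}=\lambda^{-\delta(m)}\norm{\phi}_{B_m}.
\end{equation}
Also $V(t)\sigma=\sigma V(\lambda^2t)$ and $\NN(\sigma v)=\sigma\NN(v)$. It
follows that
\[
 v[\sigma\phi]=\sigma v[\phi],\qquad
 \norm{\sigma v}_{X(0,T/\lambda^2)}=\norm{v}_{X(0,T)},\qquad
 \Theta(\sigma\phi)=\Theta(\phi).
\]
In this section $\wto$ denotes weak convergence in $\Hs$, unless another space
is named.

\subsection{Weak continuity of the flow}
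\begin{lemma}\label{lem:wc}
Suppose that $\phi_n\wto\phi$, $T_+(\phi_n)>1$ and
$\sup_n\norm{v[\phi_n]}_{X(0,1)}<\infty$. Then $T_+(\phi)>1$ and
$v[\phi_n](1)\wto v[\phi](1)$.
\end{lemma}
\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. Write
$v_n=v[\phi_n]$. By Lemma~\ref{lem:apriori}, $\NN(v_n)$ is bounded in the
reflexive space $F(0,1)$, so we may assume that it converges weakly there to
some $g$. Define
\[
 v(t)=V(t)\Bigl(\phi+i\int_0^tV(\tau)^{-1}g(\tau)\frac{d\tau}\tau\Bigr).
\]
By Lemma~\ref{lem:str}, the right side is a bounded linear function of
$(\phi,g)$ with values in $\Hs$. Hence $v_n(t)\wto v(t)$ for every
$t\in(0,1]$. The compact embedding $\Hs\subset L^2_{\mathrm{loc}}$ and bounded
convergence in $t$ show that $v_n\to v$ in $L^2((0,1),L^2_{\mathrm{loc}})$.
Along a subsequence, $\NN(v_n)\to\NN(v)$ almost everywhere. Since $F(0,1)$
embeds in $L^1_{\mathrm{loc}}((0,1)\times\R^N)$, the weak limit and the
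pointwise limit agree, that is, $g=\NN(v)$. By Lemma~\ref{lem:str} and
\eqref{emb}, $v$ is a solution on $[0,1]$ with datum $\phi$.
Proposition~\ref{prop:lwp} gives $T_+(\phi)>1$ and $v=v[\phi]$.
\end{proof}

\subsection{A vanishing lemma}
The functions in the next lemma are not required to solve an equation.

\begin{lemma}\label{lem:van}
Let $z_n:(0,T_n]\to\Hs$ be such that $\sup_t\norm{z_n(t)}_{\Hs}$,
$\norm{z_n}_{Z_2(0,T_n)}$ and $\norm{z_n}_{Z_c(0,T_n)}$ are bounded in $n$, for
some $c\in(\rho,\infty)$. Suppose that $(\sigma_nz_n)(1)\wto0$ for every
sequence $\sigma_n=(\lambda_n,\xi_n)$ with $\lambda_n^2\le T_n$. Then
$\norm{z_n}_{X(0,T_n)}\to0$.
\end{lemma}
\begin{proof}
Since $\delta(q)=\gamma\delta(r)+\theta\delta(r^*)$, H\"older's inequality and
\eqref{besov} give
$\norm{D_h\phi}_q\le C|h|^{s\gamma}\norm{\phi}_{B_r}$. We use this for
$\phi-\chi_\eps*\phi$, and estimate $\chi_\eps*\phi$ between $L^{q_0}$ and
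$L^\infty$. Thus
\begin{equation}\label{static}
 \norm{\phi}_q\le C\eps^{s\gamma}\norm{\phi}_{B_r}
 +C\norm{\phi}_{\Hs}^{q_0/q}\norm{\chi_\eps*\phi}_\infty^{1-q_0/q}.
\end{equation}
For each fixed $\eps>0$,
\[
 m_n(\eps):=\sup_{\sigma=(\lambda,\xi),\ \lambda^2\le T_n}
 \Bigl|\int_{\R^N}\chi_\eps\,(\sigma z_n)(1)\,dy\Bigr|\to0,
\]
as one sees by applying the hypothesis to symmetries that nearly attain the
supremum. Put $a_n(t)=t^{-\gamma_0/2}\norm{z_n(t)}_q$ and
$b_n(t)=t^{-\gamma/2}\norm{z_n(t)}_{B_r}$ on $(0,T_n]$. Apply \eqref{static} to
$\phi=(\sigma z_n)(1)$ with $\sigma=(\sqrt t,0)$. By \eqref{inv},
\[
 a_n(t)\le C\eps^{s\gamma}b_n(t)+Cm_n(\eps)^{1-q_0/q}.
\]
Let $|\cdot|_*$ denote the measure $dt/t$, and fix $\mu>0$. As $b_n$ is bounded
in $L^2_*$, Chebyshev's inequality gives
$\limsup_n|\{a_n>\mu\}|_*\le C\eps^{2s\gamma}\mu^{-2}$. Since $\eps$ is
arbitrary, $|\{a_n>\mu\}|_*\to0$.

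By \eqref{emb0} we have $a_n\le Cb_n^{1-s}$. So $a_n$ is bounded in
$L_*^{c_1}\cap L_*^{c_2}$, where $c_1=2/(1-s)<\rho_0<c_2=c/(1-s)$. Therefore
\[
 \int a_n^{\rho_0}\frac{dt}t
 \le C\mu^{\rho_0-c_1}+C|\{a_n>\mu\}|_*^{1-\rho_0/c_2}.
\]
Let $n\to\infty$ and then $\mu\to0$.
\end{proof}

\subsection{Splitting off one weak limit}
\begin{proposition}\label{prop:split}
\leavevmode
\begin{enumerate}
\item If $\{\phi_n\}$ is bounded in $\Hs$ and $\sigma_n\phi_n\wto0$ for every
sequence of symmetries, then $\Theta(\phi_n)\to0$.
\item If $\psi\in\Hs$ and $W_n\wto0$, then
\[
 \limsup_{n\to\infty}\Theta(\psi+W_n)
 \le\Theta(\psi)+\limsup_{n\to\infty}\Theta(W_n).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\Theta(\phi_n)>K>0$ along a subsequence. Choose
$T_n<T_+(\phi_n)$ so that $z_n=v[\phi_n]$ satisfies $\norm{z_n}_{X(0,T_n)}=K$.
Lemma~\ref{lem:apriori} supplies the bounds required in Lemma~\ref{lem:van}. If
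$\lambda_n^2\le T_n$, then $\sigma_nz_n=v[\sigma_n\phi_n]$ exists on $[0,1]$
and has $X(0,1)$ norm at most $K$. By Lemma~\ref{lem:wc},
$(\sigma_nz_n)(1)\wto v[0](1)=0$. Lemma~\ref{lem:van} now gives $K=0$, a
contradiction.

(2) If the inequality fails, there are $K'<K<\infty$ such that, along a
subsequence,
\[
 \Theta(\psi)+\Theta(W_n)\le K'<K<\Theta(\psi+W_n).
\]
In particular $v[\psi]$ and $v[W_n]$ are global. Choose $T_n<T_+(\psi+W_n)$
with $\norm{v[\psi+W_n]}_{X(0,T_n)}=K$, and set
\[
 z_n=v[\psi+W_n]-v[\psi]-v[W_n]\qquad\text{on }(0,T_n].
\]
Then $\norm{z_n}_{X(0,T_n)}\ge K-K'$. Each of the three solutions has
$X(0,T_n)$ norm at most $K$, so Lemma~\ref{lem:apriori} again supplies the
bounds required in Lemma~\ref{lem:van}. We reach a contradiction once we show
that $(\sigma_nz_n)(1)\wto0$ whenever $\lambda_n^2\le T_n$.

Every subsequence has a further subsequence along which
$\sigma_n\psi\wto\psi_1$, $\sigma_nW_n\wto\psi_2$, and $(\log\lambda_n,\xi_n)$
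either converges or tends to infinity. In the first case the adjoints
$\sigma_n^{-1}$ converge strongly, so $\psi_2=0$. In the second case
$\psi_1=0$. Indeed, for $\psi,\varphi\in C_0^\infty$ the integral
$\int(\sigma_n\psi)\varphi\,dy$ is
$O(\min(\lambda_n^{s-N/2},\lambda_n^{s+N/2}))$, and it vanishes for large $n$
if $\log\lambda_n$ is bounded and $|\xi_n|\to\infty$; general $\psi$ are
treated by density. We apply Lemma~\ref{lem:wc} to each of the three solutions
and obtain
\[
 (\sigma_nz_n)(1)\wto v[\psi_1+\psi_2](1)-v[\psi_1](1)-v[\psi_2](1).
\]
The right side is zero, because one of $\psi_1$ and $\psi_2$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s5}
As in \cite{Ma}, the point is that negative energy prevents decay. Let
$u_0\in\dot H^1\cap\FH$ and $E(u_0)<0$. The gradient bound gives
$u_0\in L^2_{\mathrm{loc}}$ and the weight controls $|x|\ge1$, so $u_0\in H^1$.
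Since $p<1+4/N$, there is a solution $u\in(C\cap L^\infty)(\R,H^1)$ of
\eqref{NLS} with $u(0)=u_0$ and constant energy \cite{Ca}.

We first check that $u$ is the solution of Definition~\ref{def:sol}. As
$\delta(r)<\delta(q)<1$, we have $H^1\subset L^r\cap L^q$. By \eqref{pc},
\[
 t^{-\gamma_0/2}\norm{v(t)}_q\le Ct^{s+\gamma_0/2},\qquad
 t^{-\gamma/2}\norm{v(t)}_r\le Ct^{\gamma/2}.
\]
So for finite $T$ we have $v\in X(0,T)$ and
$t^{-\gamma/2}\norm{D_hv}_r\in L^\rho_*(0,T)$. Repeat the proof of
Lemma~\ref{lem:apriori} for $D_hv$, using \eqref{nl0} and the $L^2$ version of
Lemma~\ref{lem:str}. This gives
\[
 \bnorm{t^{-\gamma/2}\norm{D_hv}_r}_{L^\rho_*(0,T)}\le C_T\norm{D_h\F u_0}_2
\]
with $C_T$ independent of $h$. Integration in $h$ and Minkowski's inequality
show that $v\in Z(0,T)$. By \eqref{nl1}, Lemma~\ref{lem:str} and \eqref{emb},
$v$ is a solution. Hence $v=v[\F u_0]$.

Suppose that $u_0\in S_+$. Then $v$ is bounded in $\Hs$, and \eqref{pc} gives
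$\norm{u(t)}_{q_0}\le Ct^{-s}$. Interpolating with the $H^1$ bound, we get
$\norm{u(t)}_{p+1}\to0$, and so $E(u_0)\ge0$. This contradiction shows that
$u_0\notin S_+$. The same applies to $\overline{u_0}$, so $u_0\notin S_-$. For
$d<1$ close to $1$ we still have $E(du_0)<0$, whence
$\ell_c\le d\norm{u_0}_{\FH}<\norm{u_0}_{\FH}$. A large multiple of a Gaussian
has negative energy, so in particular
\begin{equation}\label{finite}
 \ell_c<\infty .
\end{equation}

Finally, let $e^{i\omega t}\varphi$, with $\omega>0$ and $\varphi\ne0$, be a
solution. By \eqref{pc}, $\varphi\in L^q$. As $|x|^s\varphi\in L^2$, it follows
that $\varphi\in L^2\cap L^q$, and so $G(\varphi)\in L^{r'}\subset H^{-1}$. The
equation $-\Delta\varphi+\omega\varphi=G(\varphi)$ then gives $\varphi\in H^1$.
Pohozaev's identity \cite{Ca},
$\norm{\nabla\varphi}_2^2=\frac{N\alpha}{2(p+1)}\norm{\varphi}_{p+1}^{p+1}$,
shows that $E(\varphi)<0$ because $N\alpha<4$. Hence
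$\norm{\varphi}_{\FH}>\ell_c$. \qed

\section{Proof of Theorem \ref{thm3}}\label{s6}
Let $|b_n|\to\infty$ and $\phi_n=\F(e^{ib_n|x|^2}\psi)=U(-b_n)\F\psi$. This
sequence is bounded in $\Hs$. It tends to zero in $L^{q_0}$, by the dispersive
estimate if $\F\psi\in C_0^\infty$, and by density and Sobolev's inequality in
general. The symmetries are isometric on $L^{q_0}$, so $\sigma_n\phi_n\wto0$
for every sequence $\sigma_n$. Proposition~\ref{prop:split}\,(1) gives
$\Theta(\phi_n)\to0$. By Proposition~\ref{prop:lwp}, $e^{ib|x|^2}\psi\in S_+$
for all large $|b|$. Applying this to $\bar\psi$ gives $e^{ib|x|^2}\psi\in S_-$
as well. \qed

\section{Proof of Theorem \ref{thm1}}\label{s7}
Local well-posedness was proved in Proposition~\ref{prop:lwp}. By the same
proposition and \eqref{lc+},
\[
 \ell_c=\inf\{\norm{\phi}_{\Hs}\mid\Theta(\phi)=\infty\}.
\]
Define
\[
 \ell_*:=\sup\bigl\{\ell\ge0\bigm|\Theta\text{ is bounded on }
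 \{\norm{\phi}_{\Hs}<\ell\}\bigr\}.
\]
Then $\ell_*\le\ell_c$, which is finite by \eqref{finite}. Choose $\phi_n$ with
$\norm{\phi_n}_{\Hs}<\ell_*+1/n$ and $\Theta(\phi_n)\ge n$. By
Proposition~\ref{prop:split}\,(1), there are symmetries $\sigma_n$ such that
$\sigma_n\phi_n$ does not tend weakly to zero. Symmetries preserve the norm and
$\Theta$. Replacing $\phi_n$ by a subsequence of $\sigma_n\phi_n$, we may
therefore assume that
\[
 \phi_n=\psi+W_n,\qquad\psi\ne0,\qquad W_n\wto0 .
\]
Since $\Hs$ is a Hilbert space,
\begin{equation}\label{pyth}
 \limsup_{n\to\infty}\norm{W_n}_{\Hs}^2
 \le\ell_*^2-\norm{\psi}_{\Hs}^2<\ell_*^2 .
\end{equation}
By the definition of $\ell_*$, it follows that $\limsup_n\Theta(W_n)<\infty$.
As $\Theta(\psi+W_n)\to\infty$, Proposition~\ref{prop:split}\,(2) forces
$\Theta(\psi)=\infty$. Hence
\[
 \ell_c\le\norm{\psi}_{\Hs}\le\ell_*\le\ell_c .
\]
Thus $u_{0,c}=\F^{-1}\psi$ does not belong to $S_+$ and has norm $\ell_c$.
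Finally, $\ell_c>0$ because $\psi\ne0$. \qed

\begin{remark}
The equality $\ell_*=\ell_c$ says that the scattering norm is uniformly bounded
on every ball of radius less than $\ell_c$. It also shows that $W_n\to0$
strongly in \eqref{pyth}. The argument applies to any minimizing sequence in
\eqref{lc+}, so every such sequence has a subsequence which converges to a
minimizer after scaling and Galilean boosts.
\end{remark}

\end{document}
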